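```latex
\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ve}{\varepsilon}
\newcommand{\W}{\mathcal{W}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\Large\textbf{Non-smooth Siegel disc boundaries for the semi-standard map via trees and shifted sine products}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
The semi-standard map of Greene and Percival is a basic model for the break-up of invariant curves of area-preserving maps. It has a Siegel disc for every Brjuno rotation number $\alpha$, and Tangerman conjectured that for $\alpha$ of bounded type the linearization of this disc is $C^1$ on the boundary. We show that this is false for every Diophantine $\alpha$. The boundary is a Jordan curve which has no tangent at a dense set of points, and there is a universal constant $\beta<1$ such that the linearization is not $\beta$-H\"older on any boundary arc. This also proves a second conjecture of Tangerman, according to which the boundary has fewer than three derivatives. The results follow from a lower bound for the derivative of the linearization which is valid for all Brjuno numbers. We also exhibit a dense set of rotation numbers for which the linearization is $C^\infty$ up to the boundary.
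\end{abstract}

\section{Introduction and statement of results}

In 1981 Greene and Percival \cite{GP} introduced the semi-standard map
\[ (x,y) \mapsto (x+y+ie^{ix},\, y+ie^{ix}), \]
which is obtained from the standard map by keeping only one of its two Fourier modes. In the coordinates $Z=e^{ix}$, $W=e^{iy}$ it becomes the automorphism
\[ F(Z,W)=(ZWe^{-Z},\,We^{-Z}) \]
of $\mathbb{C} \times \mathbb{C}^*$. Let $\alpha=[a_0;a_1,a_2,\dots]$ be irrational with convergents $p_k/q_k$, and write $e(x)=e^{2\pi i x}$ and $\lambda=e(\alpha)$. For any $\rho>0$ the equation
\begin{equation}\label{maineq}
2\Phi(z)-\Phi(\lambda z)-\Phi(z/\lambda)=h(z), \qquad h(z)=\rho z e^{\Phi(z)},
\end{equation}
has a unique formal solution $\Phi(z)=\sum_{n \ge 1} \varphi_n z^n$. All $\varphi_n$ are positive, and a change of $\rho$ merely rescales $z$. By the work of Marmi \cite{MA} and Davie \cite{DA}, the series converges near the origin if and only if $\alpha$ is a Brjuno number, that is, $\sum_k (\log q_{k+1})/q_k<\infty$; see \cite{CM} for a generalization. We will always assume that this is the case, and we choose $\rho=\rho(\alpha)$ so that the radius of convergence of $\Phi$ equals $1$. The map
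\[ \Gamma(z)=\left( h(z),\, \lambda e^{\Phi(z)-\Phi(z/\lambda)} \right) \]
satisfies $F(\Gamma(z))=\Gamma(\lambda z)$. The image of the open unit disc under $\Gamma$ is the Siegel disc of $F$ with rotation number $\alpha$. It is foliated by analytic invariant curves, and its boundary plays the role of the ``last'' invariant curve of KAM theory.

While the size $\rho(\alpha)$ of the Siegel disc is known up to a bounded factor \cite{DA}, little has been proved about its boundary. The computations in \cite{GP,PE} indicated a natural boundary with structure on all scales. Tangerman \cite{TA} noted that $\sum_n \varphi_n<\infty$, so that $\Gamma$ is continuous on the closed disc, and he made the following two conjectures for $\alpha$ of bounded type \cite[Conjectures 1 and 2]{TA}:
\begin{enumerate}
\item[(C1)] the map $x \mapsto \Gamma(e(x))$ is of class $C^1$;
\item[(C2)] there is some $p \in (1,3)$ for which this map is not of class $C^p$.
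\end{enumerate}
A numerical fit of the coefficients led him to expect a regularity of about $C^{1.2}$ for the golden mean. One reason for his interest in (C1) is that it would imply that $\Gamma$ is injective on the unit circle. We will see in Lemma \ref{basiclemma} that this holds for every Brjuno number, so the boundary is always a Jordan curve. The purpose of this paper is to disprove (C1) and to prove (C2).

The corresponding question in one complex variable is well understood. The boundary of a quadratic Siegel disc of bounded type contains the critical point, and Graczyk and Jones \cite{GJ} proved that its Hausdorff dimension exceeds $1$. The map $F$, however, has no critical points, and there is no distortion theory at our disposal. For real area-preserving maps, the non-smoothness of the conjugacy on a critical invariant circle is a prediction of renormalization theory \cite{MK,SK}. Koch \cite{KO} confirmed it for a class of Hamiltonians with golden mean frequency, on the basis of a computer-assisted construction of a renormalization fixed point. KAM theory shows that a sufficiently smooth Diophantine invariant torus is automatically as smooth as the system \cite{SZ}, but such arguments need several derivatives to start with.

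Our first result is a lower bound for the quantity
\[ \Psi(s)=1+\sum_{n=1}^{\infty} n \varphi_n e^{-sn}, \qquad s>0, \]
which is the maximum of $|zh'(z)/h(z)|$ on the circle $|z|=e^{-s}$. The arithmetic of $\alpha$ enters through the tail
\[ B_k=\sum_{j \ge k} \frac{\log (a_{j+1}+1)}{q_j} \]
of a Brjuno series.\footnote{The symbols $\ll$, $\gg$ and $O$ have their usual meaning. Their constants are absolute, except for a dependence on those parameters which appear as subscripts. We write $\| x \|$ for the distance from $x$ to the nearest integer.}

\begin{thm}\label{growththeorem}
For every $0<\eta<1$ there exists $c=c(\eta) \in (0,1)$ with the following property. For every Brjuno number $\alpha$, every $k \ge 2$ and every $s \ge B_k$,
\[ \Psi(s) \gg_{\alpha,\eta} \left( s q_k^{\eta} \right)^{-c} . \]
\end{thm}

\begin{remark}
Recall that $\alpha$ is Diophantine if $q_{k+1} \ll_{\alpha} q_k^{\nu}$ with some $\nu \ge 1$. This covers all numbers of bounded type, and almost all real numbers. For such $\alpha$ we have
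\begin{equation}\label{diophantine}
B_k \le q_k^{-1/2} \qquad \textrm{for all large } k.
\end{equation}
Choosing $\eta=1/(4\nu)$ and the least $k$ with $q_k \ge s^{-2}$, we obtain $\Psi(s) \gg_{\alpha,\nu} s^{-c/2}$ for all $0<s<1$. Thus the derivative of the linearization grows at least like a power of the inverse distance to the boundary.
\end{remark}

We say that the boundary has a tangent at $\Gamma(\zeta)$, where $|\zeta|=1$, if the unit vector pointing from $\Gamma(\zeta)$ to $\Gamma(\zeta e(x))$ converges as $x \to 0^+$ and as $x \to 0^-$, and the two limits are opposite.

\begin{thm}\label{boundarytheorem}
There is a universal constant $\beta \in (0,1)$ such that the following hold for every Diophantine $\alpha$.
\begin{enumerate}
\item[(i)] The points $\zeta$ of the unit circle at which
\begin{equation}\label{notholder}
\limsup_{x \to 0} \frac{|\Gamma(\zeta e(x))-\Gamma(\zeta)|}{|x|^{\beta}}=\infty
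\end{equation}
form a dense $G_{\delta}$ set, which contains $\lambda^n$ for all $n \in \mathbb{Z}$.
\item[(ii)] The boundary has no tangent at any of the points $\Gamma(\lambda^n)$, $n \in \mathbb{Z}$.
\end{enumerate}
\end{thm}

By part (i), conjecture (C1) fails for every $\alpha$ of bounded type, and (C2) holds with every $p \in (1,3)$. Part (ii) shows that this cannot be repaired by a different parametrization, since no subarc of the boundary is a regular $C^1$ curve. The Diophantine condition is only used through \eqref{diophantine}. The same proof works, with $\beta$ depending on $\gamma$, whenever $B_k \le q_k^{-\gamma}$ for some $\gamma>0$ and infinitely many $k$.

Some arithmetic assumption is necessary. Tangerman \cite{TA} asked whether the semi-standard map has smooth Siegel discs, like those found by Avila, Buff and Ch\'eritat \cite{ABC} for quadratic polynomials. The answer is yes, and the rotation numbers can be written down.

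\begin{thm}\label{smooththeorem}
Let $\alpha$ be a Brjuno number such that $\log q_{k+1} \ge q_k q_{k-1}^{-1/4}$ for all large $k$. Then $\varphi_n \ll_{\alpha} e^{-\sqrt{n}}$, and $\Gamma$ is of class $C^{\infty}$ on the closed unit disc. Such $\alpha$ form an uncountable dense set.
\end{thm}

We have made no attempt to compute $\beta$. We also do not decide whether for Diophantine $\alpha$ the map $\Gamma$ is H\"older continuous with some smaller exponent, whether the boundary is rectifiable, or whether the Siegel disc is a graph over the $Z$-plane, which is the third conjecture in \cite{TA}.

The paper is organized as follows. In Section \ref{treesection} we write the coefficients of $h$ and of $\Psi$ as sums over trees and paths, and explain the idea of the proof. Section \ref{pathsection} deals with the effect of a shift on a sum over paths; its main result is Proposition \ref{keyprop}. Theorems \ref{growththeorem}, \ref{boundarytheorem} and \ref{smooththeorem} are proved in Sections \ref{proof1}, \ref{proof2} and \ref{proof3}.

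\section{Trees and shifted paths}\label{treesection}

For $x \in \mathbb{R}/\mathbb{Z}$ let
\[ d(x)=|2\sin(\pi x)|, \qquad D(x)=d(x)^2 . \]
We have $4\|x\| \le d(x) \le 2\pi\|x\|$ and $d(x+y) \le d(x)+d(y)$, and $\log (1/D)$ is convex on every interval which contains no integer. For $\delta>0$ we put $P_{\delta}(x)=1/D(x)$ if $d(x) \ge \delta$, and $P_{\delta}(x)=0$ otherwise. Writing $h(z)=\sum_{n \ge 1} c_n z^n$, equation \eqref{maineq} says that $c_n=D(n\alpha)\varphi_n$. The convergence statement of the next lemma, and its proof, are taken from \cite{TA}.

\begin{lem}\label{basiclemma}
We have $\rho \le 4/e$ and $\sum_n \varphi_n<\infty$, as well as
\begin{equation}\label{nextcoefficient}
c_{n+1} \ge \rho \varphi_n \ge \rho c_n/4 \qquad \textrm{for all } n \ge 1.
\end{equation}
The map $\Gamma$ is continuous and injective on the closed unit disc.
\end{lem}

\begin{proof}
Since $D \le 4$, we have $\rho z e^{\Phi(z)} \le 4\Phi(z)$ for every $z>0$ in the disc of convergence. Hence $\rho z \le 4/e$; in particular the radius of convergence is finite, as our normalization requires. The same inequality shows that $\Phi(z)$ stays bounded as $z \to 1^-$, so $\sum_n \varphi_n<\infty$. The $n$th coefficient of $e^{\Phi}$ is at least $\varphi_n$, which gives \eqref{nextcoefficient}.

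If $\Gamma(z_1)=\Gamma(z_2)$, then by applying the iterates of $F$ we get $h(\lambda^n z_1)=h(\lambda^n z_2)$ for all $n$. By continuity, $h(\zeta z_1)=h(\zeta z_2)$ whenever $|\zeta|=1$. Comparing the first Fourier coefficients gives $z_1=z_2$.
\end{proof}

Until the end of Section \ref{proof1} we fix $s>0$, and write
\[ R=\rho e^{-s}, \qquad v_n=c_n e^{-sn}, \qquad \psi_0=1, \qquad \psi_n=n\varphi_n e^{-sn} \quad (n \ge 1). \]
For an edge $\ell$ of a rooted tree $T$, let $T_{\ell}$ be the set of vertices which $\ell$ separates from the root. A rooted tree consists of a root and an unordered collection of rooted trees. Therefore \eqref{maineq} yields the familiar expansion
\begin{equation}\label{treeexpansion}
v_n=\frac{R^n}{n!} \sum_T \prod_{\ell} \frac{1}{D(|T_{\ell}| \alpha)},
\end{equation}
where $T$ runs through the rooted trees with vertex set $\{1,\dots,n\}$, and $\ell$ through the edges of $T$; cf.\ \cite{BG}. Differentiating the second equation in \eqref{maineq}, we also get
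\begin{equation}\label{psirecursion}
D(n\alpha)\psi_n=nv_n=\sum_{j=1}^n v_j \psi_{n-j} .
\end{equation}

\begin{definition}
A \emph{path of length} $m \ge 0$ is a sequence of integers $0=n_0<n_1<\cdots<n_p=m$. Its \emph{weight with shift} $\theta$ is
\[ \prod_{i=1}^p \frac{v_{n_i-n_{i-1}}}{D(\theta+n_i\alpha)} . \]
Let $\Psi_{\delta}(\theta)$ be the sum of these weights over the paths, of any length, which satisfy $d(\theta+n_i\alpha) \ge \delta$ for all $1 \le i \le p$. We write $\Psi_{\delta}=\Psi_{\delta}(0)$.
\end{definition}

The path of length $0$ has weight $1$, so $\Psi_{\delta}(\theta) \ge 1$. By \eqref{psirecursion}, $\psi_n$ is the total weight with shift $0$ of the paths of length $n$. Hence $\Psi_{\delta}$ is a non-increasing function of $\delta$ with values in $[1,\Psi(s)]$.

\subsection{The heuristic picture}

The ratio $\Psi_{\delta/2}/\Psi_{\delta}$ measures how much the divisors of size about $\delta$ contribute to $\Psi(s)$. We want to show that this ratio is bounded away from $1$, in an averaged sense, for a positive proportion of the powers of two down to $\delta \approx 1/q_k$.

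Cut a tree in \eqref{treeexpansion} at the edges whose divisor is smaller than $\delta$. The weight factors into blocks, and each block is again a tree, in which the arguments of the sines are shifted by the parts that were cut off. The same bookkeeping is used for Sudler products $\prod_n d(n\alpha)$ in \cite{AB,GKN}; these products correspond to trees without branching. We will define a number $\tau(\delta)$, which is roughly the amount by which $\log R$ can be increased before the sum over the blocks becomes large. A tree has few edges with a very small divisor. Thus if $\tau(1/q_k)$ were much larger than $s+B_k$, then $\Phi$ would converge beyond the unit disc. So $\tau(\delta)$ has to become small as $\delta$ decreases. On the other hand, we will see that $\tau(\delta/2) \approx \tau(\delta)$ whenever the divisors of size about $\delta$ contribute little to $\Psi(s)$. Hence many sizes contribute.

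The difficulty lies in the shifts. The logarithmic derivative of the weight of a path with respect to $\theta$ is a sum of cotangents over an arbitrary set of integers, in which we cannot expect cancellation. We therefore never compare a single shifted weight with its unshifted value. Instead we use that the sum over all paths of a given length is a rational function of $e(\theta)$, whose residues are controlled by unshifted paths. Blocks with several shifts are then reduced to paths by the convexity of $\log(1/D)$.

\section{Estimates for shifted paths}\label{pathsection}

From now on a \emph{scale} is a number of the form $2^{j}$ with $j \in \mathbb{Z}$. In this section we estimate
\[ g_{\delta}(\theta,m)=\sum_{0=n_0<\cdots<n_p=m} \ \prod_{i=1}^p v_{n_i-n_{i-1}} \prod_{i=1}^{p-1} P_{\delta}(\theta+n_i\alpha), \qquad m \ge 1. \]
Note that
\begin{equation}\label{Psiandg}
\Psi_{\delta}(\theta)=1+\sum_{m \ge 1} g_{\delta}(\theta,m) P_{\delta}(\theta+m\alpha) .
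\end{equation}

\subsection{A partial fraction decomposition}

Fix a scale $\delta \le 2$. Let $\psi_n^*$ be the sum, over all paths of length $n$, of the weight with shift $0$ multiplied by
\begin{equation}\label{damping}
\min \left\{ 1, \frac{d(n_1\alpha)}{\delta}, \dots, \frac{d(n_p\alpha)}{\delta} \right\} .
\end{equation}
In particular, $\psi_0^*=1$. The next lemma rests on the classical expression of a Green function through two Floquet solutions. For potentials with only positive frequencies, such solutions are given by explicit power series, as in the work of Gasymov \cite{GA}. We give a direct proof.

\begin{lem}\label{residuelemma}
For all $\Delta \ge \delta$, all $\theta$ with $d(\theta)<\Delta$ and all $m \ge 1$,
\[ g_{\delta}(\theta,m) \ll \frac{\Delta^2}{\delta^2} \left( \delta+d(\theta+m\alpha) \right)^2 \sum_{j=0}^m \psi_j^* \psi_{m-j}^* \frac{\Delta}{\Delta+d(j\alpha)} . \]
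\end{lem}

\begin{proof}
Put $\mu=\delta/2$, define $\kappa>0$ by $2\sinh(\kappa/2)=\mu$, and consider
\[ G(x)=\sum_{0=n_0<\cdots<n_p=m} \ \prod_{i=1}^p v_{n_i-n_{i-1}} \prod_{i=0}^{p} \frac{1}{D(x+n_i\alpha)+\mu^2} . \]
With $\zeta=e(x)$ we have
\[ \frac{1}{D(x)+\mu^2}=\frac{1}{2\cosh\kappa-\zeta-\zeta^{-1}}=\frac{1}{2\sinh\kappa} \left( \frac{1}{1-e^{-\kappa}\zeta}-\frac{1}{1-e^{\kappa}\zeta} \right) . \]
Thus $G$ is a rational function of $\zeta$ which vanishes at infinity. Its poles lie among the points $e^{\pm\kappa}\lambda^{-j}$, $0 \le j \le m$, and they are simple because $\alpha$ is irrational. Consequently
\begin{equation}\label{partialfractions}
G(x)=\frac{1}{2\sinh\kappa} \sum_{j=0}^m \left( \frac{C_j^+}{1-e^{-\kappa}\lambda^j\zeta}-\frac{C_j^-}{1-e^{\kappa}\lambda^j\zeta} \right) .
\end{equation}
Here $C_j^{\pm}$ is the sum over the paths which pass through $j$, with the singular factor removed and the others evaluated at $\zeta=e^{\pm\kappa}\lambda^{-j}$. The denominator which belongs to a point $j+n$ of such a path, $n \neq 0$, has absolute value
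\[ \begin{split} \left| (1-\lambda^n)(e^{\pm\kappa}-e^{\mp\kappa}\lambda^{-n}) \right| &= d(n\alpha) \sqrt{D(n\alpha)+4\sinh^2\kappa} \\ &\ge D(n\alpha) \max \left\{ 1, \frac{\delta}{d(n\alpha)} \right\} , \end{split} \]
since $2\sinh\kappa \ge 2\mu=\delta$. Reading the path backwards and forwards from $j$, we obtain two paths of lengths $j$ and $m-j$. It follows that $|C_j^{\pm}| \le \psi_j^*\psi_{m-j}^*$. As $|1-e^{\pm\kappa}e(x)|^2=e^{\pm\kappa}(D(x)+\mu^2)$ for real $x$, formula \eqref{partialfractions} gives
\begin{equation}\label{Gbound}
G(x) \le \frac{1}{\mu} \sum_{j=0}^m \frac{\psi_j^*\psi_{m-j}^*}{\sqrt{D(x+j\alpha)+\mu^2}} .
\end{equation}

It remains to remove the terms $\mu^2$ from the denominators in $G$. Choose a real $y$ with $D(y)=3\mu^2$, which is possible since $\delta \le 2$. We have
\[ \begin{split} D(x+y)D(x-y) &= (D(x)-D(y))^2, \\ D(x+y)+D(x-y) &= 2D(x)+2D(y)-D(x)D(y) . \end{split} \]
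If $d(x) \ge \delta=2\mu$, then these identities show that
\[ (D(x+y)+\mu^2)(D(x-y)+\mu^2) \le D(x)^2-4\mu^2D(x)+16\mu^4 \le D(x)^2 . \]
We apply this at every interior point of a path, and then use the inequality of arithmetic and geometric means. This yields
\[ g_{\delta}(\theta,m) \le \frac{1}{2} \sum_{\pm} \left( D(\theta \pm y)+\mu^2 \right) \left( D(\theta \pm y+m\alpha)+\mu^2 \right) G(\theta \pm y) . \]
Since $d(y)<\delta$, the first two factors are $\ll \Delta^2$ and $\ll (\delta+d(\theta+m\alpha))^2$, respectively. The claim now follows from \eqref{Gbound} and
\[ \frac{\delta}{\delta+d(\theta \pm y+j\alpha)} \le \frac{\Delta}{\Delta+d(\theta \pm y+j\alpha)} \ll \frac{\Delta}{\Delta+d(j\alpha)} . \qedhere \]
\end{proof}

\subsection{Regular scales}

\begin{definition}
Let $\ve>0$. A scale $\delta$ is \emph{$\ve$-regular} if $\Psi_{\xi}/\Psi_{\Delta} \le (\Delta/\xi)^{\ve}$ for all scales $\xi \le \delta \le \Delta$.
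\end{definition}

The following is an instance of the Hardy--Littlewood maximal inequality.

\begin{lem}\label{irregularlemma}
At most $(4/\ve)\log_2 \Psi(s)$ scales are not $\ve$-regular.
\end{lem}

\begin{proof}
The numbers $b_i=\log_2(\Psi_{2^i}/\Psi_{2^{i+1}})$ are non-negative, and their sum is at most $\log_2\Psi(s)$. If $2^j$ is not $\ve$-regular, then $j$ lies in an interval $[i_1,i_2]$ with integer endpoints such that $\sum_{i_1 \le i<i_2} b_i>\ve(i_2-i_1)$. Necessarily $i_1<i_2$, so the interval contains at most $2(i_2-i_1)$ integers. Any finite set of such $j$ can be covered by intervals of this kind so that no point lies in more than two of them. Summing over these intervals proves the claim.
\end{proof}

\subsection{Key estimate for shifted paths}

We now show that near a regular scale the paths which lead from one small divisor to another have small total weight. It is essential that the bound does not depend on $\Psi(s)$.

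\begin{prop}\label{keyprop}
Let $0<\ve \le 1/32$, and let $\delta \le 2$ be an $\ve$-regular scale. For every scale $\Delta \ge \delta$ and every $\theta$ with $d(\theta)<\Delta$,
\[ \frac{1}{\Delta^2} \sum_{\substack{m \ge 1 \\ d(\theta+m\alpha)<\Delta}} g_{\delta}(\theta,m) \ll \ve \left( \frac{\Delta}{\delta} \right)^3 . \]
\end{prop}

\begin{proof}
In this proof $\Delta$ and $\Delta'$ denote scales which are at least $\delta$. Let
\[ H(\Delta)=\sum_{\substack{j \ge 1 \\ d(j\alpha)<\Delta}} \psi_j^*, \qquad \Lambda(\Delta)=\sup_{d(\theta)<\Delta} \frac{\Psi_{\delta}}{\Psi_{\Delta}(\theta)}, \qquad \Lambda=\sup_{\Delta} \Lambda(\Delta) \left( \frac{\delta}{\Delta} \right)^{1/4} . \]
Clearly $1 \le \Lambda \le \Psi_{\delta}<\infty$. We first bound $H$ in terms of $\Lambda$, and then use this bound to show that $\Lambda \ll 1$.

The factor \eqref{damping} is the proportion of those $\xi \in (0,\delta)$ for which $d(n_i\alpha) \ge \xi$ for all $i \ge 1$. Regularity gives $\Psi_{\xi} \le (2\delta/\xi)^{\ve}\Psi_{\delta}$ for all real $0<\xi<\delta$, and therefore
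\begin{equation}\label{Psistar}
\Psi^*:=\sum_{j \ge 0} \psi_j^*=\frac{1}{\delta} \int_0^{\delta} \Psi_{\xi} \, \mathrm{d}\xi \le (1+O(\ve))\Psi_{\delta} .
\end{equation}
Split a path at its last point $j \ge 1$ with $d(j\alpha)<\Delta$, if there is one. The factor \eqref{damping} only depends on the part up to $j$, and we obtain the identity
\[ \Psi^*=\Psi_{\Delta}+\sum_{\substack{j \ge 1 \\ d(j\alpha)<\Delta}} \psi_j^* \Psi_{\Delta}(j\alpha) . \]
By regularity, $\Psi_{\Delta} \ge (1-\ve\log(\Delta/\delta))\Psi_{\delta}$. Hence
\begin{equation}\label{Hbound}
H(\Delta) \le \Lambda(\Delta) \frac{\Psi^*-\Psi_{\Delta}}{\Psi_{\delta}} \ll \ve\Lambda(\Delta)\log\frac{2\Delta}{\delta} \ll \ve\Lambda \left( \frac{\Delta}{\delta} \right)^{1/3} .
\end{equation}
Grouping the integers $j$ according to the least $\Delta' \ge \Delta$ with $d(j\alpha)<\Delta'$, we deduce
\[ \sum_{j \ge 0} \psi_j^* \frac{\Delta}{\Delta+d(j\alpha)} \ll 1+\sum_{\Delta' \ge \Delta} \frac{\Delta}{\Delta'} H(\Delta') \ll \Lambda \left( \frac{\Delta}{\delta} \right)^{1/3} . \]
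Together with \eqref{Psiandg}, Lemma \ref{residuelemma} and \eqref{Psistar}, this shows that
\begin{equation}\label{upperharnack}
\Psi_{\delta}(\theta) \ll \Lambda \left( \frac{\Delta}{\delta} \right)^3 \Psi_{\delta} \qquad \textrm{whenever } d(\theta)<\Delta .
\end{equation}

Convexity turns this upper bound into a lower bound. Let $d(\theta)<\Delta$, and represent $\theta$ by a real number with $|\theta|<\Delta/4$. If $d(x) \ge 32\Delta$, then $d \ge \Delta$ on the whole interval between $x+\theta$ and $x-15\theta$, so
\[ D(x)^{-1} \le D(x+\theta)^{-15/16} D(x-15\theta)^{-1/16} . \]
Applying this to all paths counted in $\Psi_{32\Delta}$ and using H\"older's inequality, we get
\[ \Psi_{32\Delta}^{16} \le \Psi_{\Delta}(\theta)^{15} \, \Psi_{\delta}(-15\theta) . \]
On the left we use $\Psi_{32\Delta} \ge (\delta/(32\Delta))^{\ve}\Psi_{\delta}$, and on the right we use \eqref{upperharnack} with $16\Delta$ in place of $\Delta$. The result is
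\[ \Lambda(\Delta)^{15} \ll \Lambda \left( \frac{\Delta}{\delta} \right)^{3+16\ve} \le \Lambda \left( \frac{\Delta}{\delta} \right)^{15/4} . \]
Thus $\Lambda^{15} \ll \Lambda$, and since $\Lambda$ is finite, $\Lambda \ll 1$.

We can now estimate the expression in the proposition. By Lemma \ref{residuelemma} it is
\[ \ll \frac{\Delta^2}{\delta^2} \sum_{\substack{j,j' \ge 0, \ j+j' \ge 1 \\ d((j+j')\alpha)<2\Delta}} \psi_j^*\psi_{j'}^* \frac{\Delta}{\Delta+d(j\alpha)} . \]
If $\Delta' \ge \Delta$ is the least scale with $d(j\alpha)<\Delta'$, then $d(j'\alpha)<4\Delta'$. By \eqref{Hbound} the last sum is therefore
\[ \ll \sum_{\Delta' \ge \Delta} \frac{\Delta}{\Delta'} \left( (1+H(4\Delta'))^2-1 \right) \ll \ve \sum_{\Delta' \ge \Delta} \frac{\Delta}{\Delta'} \left( \frac{\Delta'}{\delta} \right)^{2/3} \ll \ve \left( \frac{\Delta}{\delta} \right)^{2/3} , \]
which finishes the proof.
\end{proof}

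\section{Proof of Theorem \ref{growththeorem}}\label{proof1}

We begin by defining the blocks into which trees will be cut.

\begin{definition}
Let $r \ge 1$ and $\underline{\theta}=(\theta_1,\dots,\theta_r) \in (\mathbb{R}/\mathbb{Z})^r$. A \emph{marked tree} is a rooted tree $T$ with vertex set $\{1,\dots,n\}$, $n \ge 1$, together with vertices $u_1,\dots,u_r$, not necessarily distinct. We call $u_i$ a mark with shift $\theta_i$. An edge $\ell$ is \emph{marked} if $T_{\ell}$ contains a mark. Let
\[ x_{\ell}=|T_{\ell}|\alpha+\sum_{i \,:\, u_i \in T_{\ell}} \theta_i, \qquad x_T=n\alpha+\sum_{i=1}^r \theta_i . \]
Given $P:\mathbb{R}/\mathbb{Z} \to [0,\infty)$, the weight of the marked tree is
\[ \frac{R^n}{n!} \prod_{\ell \textrm{ marked}} P(x_{\ell}) \prod_{\ell \textrm{ not marked}} \frac{1}{D(x_{\ell})} . \]
We write $\W(P,\Delta;\underline{\theta})$ for the total weight of the marked trees with $d(x_T)<\Delta$. For a scale $\delta$ we put
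\[ A_r(\delta)=\frac{1}{r!\,\delta^2} \sup_{d(\theta_1),\dots,d(\theta_r)<\delta} \W(P_{\delta},\delta;\underline{\theta}) . \]
Finally, $\tau(\delta)$ is the largest $\tau \in [0,1]$ such that $A_r(\Delta) \le \tau^{1-r}$ for all $r \ge 2$ and all scales $\Delta \ge \delta$, where $1/0=\infty$.
\end{definition}

Suppose that we cut a marked edge $\ell$, and put a new mark with shift $x_{\ell}$ on its endpoint nearer to the root. Then $x_T$ and the arguments of all remaining edges are unchanged. The factors $1/n!$ account for the distribution of the labels among the pieces, so the total weights of the pieces multiply. For example, cutting all marked edges of a tree with one mark and using \eqref{treeexpansion}, we find
\begin{equation}\label{onemark}
\W(P_{\delta},\Delta;\theta)=\sum_{\substack{m \ge 1 \\ d(\theta+m\alpha)<\Delta}} g_{\delta}(\theta,m) ,
\end{equation}
which is the sum in Proposition \ref{keyprop}. If $\Delta \ge 4$, then $P_{\Delta}=0$, so only trees with all marks on the root contribute, and $A_r(\Delta) \le h(1)$. Hence
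\begin{equation}\label{taustart}
\tau(4) \ge \min\{1,1/h(1)\} \gg_{\alpha} 1 .
\end{equation}

\subsection{Cutting trees and concentrating shifts}

Our first tool expresses marked trees in terms of the blocks at a given scale. We write $[X^r]$ for the coefficient of $X^r$ in a formal power series.

\begin{lem}\label{cuttinglemma}
Let $\Delta$ be a scale with $\tau(\Delta)>0$, and let $L \ge 1$. Assume that $P(x)=1/D(x)$ if $d(x) \ge \Delta$, and that $0 \le P(x) \le L/\Delta^2$ otherwise. Let
\[ w_r=\frac{1}{r!\,\Delta^2} \sup_{d(\theta_1),\dots,d(\theta_r)<\Delta} \W(P,\Delta;\underline{\theta}), \]
assume that $M=1+Lw_1$ is finite, and put
\[ f(X)=\sum_{r \ge 2} A_r(\Delta)X^r, \qquad Y(X)=X+L\sum_{r \ge 1} w_rX^r . \]
\begin{enumerate}
\item[(i)] Let $r \ge 2$ and $d(\theta_1),\dots,d(\theta_r)<\Delta$. The trees which have a marked edge with $d(x_{\ell})<\Delta$ contribute at most
\[ r!\,\Delta^2 \, [X^r] \big( Mf(Y(X))-f(X) \big) \]
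to $\W(P,\Delta;\underline{\theta})$. In particular, $w_r \le M[X^r]f(Y(X))$.
\item[(ii)] If $x,y>0$ satisfy $M(x+Lf(y)) \le y$, then $Y(x) \le y$. This applies to $y=\tau(\Delta)/(4LM)$ and $x=y/(2M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a marked edge \emph{small} if $d(x_{\ell})<\Delta$. The small edges for which $T_{\ell}$ contains all marks lie on a single path from the root. If there is such an edge, we cut the one farthest from the root. The piece containing the root is a tree with one mark. Whatever the other piece is, the total weight of these trees is at most $\Delta^2w_1$, and the edge itself contributes at most $L/\Delta^2$. At the cost of a factor $1+Lw_1=M$ we may thus restrict to trees in which no small edge separates all marks from the root.

In such a tree, cut every small edge which has no other small edge between itself and the root. The piece $T_0$ containing the root has no small edges. Its marks are the old marks which lie in $T_0$, and one new mark for each cut edge. This defines a partition $\mathcal{P}$ of $\{1,\dots,r\}$ into at least two classes. Once all other pieces are fixed, the sum over $T_0$ is at most $|\mathcal{P}|!\,\Delta^2A_{|\mathcal{P}|}(\Delta)$. A class $I \in \mathcal{P}$ is either a single old mark in $T_0$, which contributes a factor $1$, or it is the set of marks of a piece that was cut off. The sum over this piece, including the cut edge, is at most $L|I|!\,w_{|I|}$. By Fa\`a di Bruno's formula the total is at most
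\[ \Delta^2 \sum_{|\mathcal{P}| \ge 2} |\mathcal{P}|! \, A_{|\mathcal{P}|}(\Delta) \prod_{I \in \mathcal{P}} \left( |I|! \, [X^{|I|}]Y(X) \right)=r!\,\Delta^2 \, [X^r]f(Y(X)) . \]
In this count the trees without any small edge are those responsible for the term $r!\,\Delta^2A_r(\Delta)$, and (i) follows. The bound for $w_r$ only involves $w_1,\dots,w_{r-1}$, so all $w_r$ are finite.

Let $Y_r$ be the truncation of $Y$ at degree $r$. Then $Y_1(x)=Mx$, and (i) gives $Y_r(x) \le M(x+Lf(Y_{r-1}(x)))$ for $r \ge 2$. By induction $Y_r(x) \le y$ for all $r$. The last claim holds because $f(y) \le 2y^2/\tau(\Delta)$ for $y \le \tau(\Delta)/2$.
\end{proof}

The second tool concentrates all shifts on a single mark. It is the reason why an estimate for paths suffices to control trees.

\begin{lem}\label{concentrationlemma}
Let $r \ge 2$, and let $\delta$ and $\Delta \ge 8r\delta$ be scales. If $d(\theta_1),\dots,d(\theta_r)<\delta$, then
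\[ \W(P_{\Delta},\delta;\underline{\theta}) \ll_r \Delta^2 A_1(\Delta/2)^{1/r} A_{r+1}(\Delta/2)^{1-1/r} . \]
\end{lem}

\begin{proof}
Represent the shifts by real numbers with $|\theta_i|<\delta/4$. Let $\underline{\theta}^{(i)}$ be the vector whose $i$th entry is $r\theta_i$ and whose other entries are $0$, and let $x_{\ell}^{(i)}$, $x_T^{(i)}$ be the corresponding arguments. Then $x_{\ell}$ is the average of $x_{\ell}^{(1)},\dots,x_{\ell}^{(r)}$, and $|x_{\ell}^{(i)}-x_{\ell}| \le r\delta/2$. The same is true for $x_T$.

Consider a tree with positive weight in $\W(P_{\Delta},\delta;\underline{\theta})$. If $\ell$ is marked, then $d \ge \Delta-\pi r\delta \ge \Delta/2$ on the interval of radius $r\delta/2$ around $x_{\ell}$. By convexity,
\[ P_{\Delta}(x_{\ell}) \le \prod_{i=1}^r P_{\Delta/2}(x_{\ell}^{(i)})^{1/r} . \]
The other edges do not depend on the shifts, and $d(x_T^{(i)})<\delta+\pi r\delta \le \Delta/2$. The inequality of arithmetic and geometric means now gives
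\begin{equation}\label{concentrated}
\W(P_{\Delta},\delta;\underline{\theta}) \le \frac{1}{r} \sum_{i=1}^r \W(P_{\Delta/2},\Delta/2;\underline{\theta}^{(i)}) .
\end{equation}

Fix $i$ and put $\theta=r\theta_i$, so that $d(\theta)<\Delta/2$. For a tree counted in $\W(P_{\Delta/2},\Delta/2;\theta)$, let $\omega$ be its weight, and let $m$ be the number of vertices which are joined to the root through edges with $d(x_{\ell}) \ge \Delta/2$ only. An additional mark with shift $0$ changes no argument. It preserves the weight if it is placed on one of these $m$ vertices, and annihilates it otherwise. Hence, with $j \ge 0$ additional marks,
\[ \W(P_{\Delta/2},\Delta/2;(\theta,0,\dots,0))=\sum \omega m^j \le (j+1)!\,\Delta^2A_{j+1}(\Delta/2) . \]
The $i$th term in \eqref{concentrated} is the sum with $j=r-1$. H\"older's inequality bounds it by $(\sum \omega)^{1/r}(\sum \omega m^r)^{1-1/r}$, and the claim follows.
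\end{proof}

\subsection{From one scale to the next}

\begin{prop}\label{stepprop}
\leavevmode
\begin{enumerate}
\item[(i)] There is a universal constant $C \ge 1$ such that the following holds. If $\delta \le 2$ is $\ve$-regular with $\ve \le 1/32$, then $\tau(\delta) \ge (\delta/\Delta)^C\tau(\Delta)$ for all scales $\Delta \ge 2\delta$.
\item[(ii)] For every $\gamma \in [1/2,1)$ the following holds if $\ve$ is small enough in terms of $\gamma$ alone. If $\delta \le 2$ and $\delta/2$ are both $\ve$-regular, then $\tau(\delta/2) \ge \gamma\tau(\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{stepprop} (i)]
We may assume that $\tau(\Delta)>0$. Put $K=\Delta/\delta$, and apply Lemma \ref{cuttinglemma} with $P=P_{\delta}$ and $L=K^2$. By Proposition \ref{keyprop} and \eqref{onemark} we have $w_1 \ll K^3$, so $M \ll K^5$. For $x=\tau(\Delta)/(8LM^2)$ the lemma gives $Y(x) \le 2Mx$. If $\delta'$ is a scale with $\delta \le \delta' \le \Delta$, then $P_{\delta'} \le P_{\delta}$, and hence for all $r \ge 2$,
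\[ A_r(\delta') \le Lw_r \le 2Mx^{1-r} \le \left( \frac{x}{2M} \right)^{1-r} . \]
Therefore $\tau(\delta) \ge x/(2M) \gg K^{-17}\tau(\Delta)$. As $K \ge 2$, the implied constant can be absorbed into the exponent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stepprop} (ii)]
We may assume that $\tau=\tau(\delta)$ is positive. Below, $o(1)$ refers to $\ve \to 0$, and is uniform in $\alpha$, $s$ and $\delta$. We claim that for every fixed $r \ge 1$ and every fixed scale $K \ge 1$,
\begin{equation}\label{smallcoefficients}
A_r(K\delta)\tau^{r-1}=o(1) .
\end{equation}
For $r=1$ this follows from Proposition \ref{keyprop}, since $P_{K\delta} \le P_{\delta}$. Let $r \ge 2$, and assume that the claim holds for all smaller indices and all $K$. Let $K'$ be the least scale with $K' \ge 8r$, and put $\delta'=K\delta$ and $\Delta=K'\delta'$. Given $\underline{\theta}$ with $d(\theta_i)<\delta'$, we split the trees counted in $\W(P_{\delta'},\delta';\underline{\theta})$ into two classes.

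The trees in which all marked edges satisfy $d(x_{\ell}) \ge \Delta$ contribute $\W(P_{\Delta},\delta';\underline{\theta})$. We know that $A_1(\Delta/2)=o(1)$, and $A_{r+1}(\Delta/2) \le \tau^{-r}$ by the definition of $\tau$. By Lemma \ref{concentrationlemma} this contribution is $o(1)\Delta^2\tau^{1-r}$.

To the remaining trees we apply Lemma \ref{cuttinglemma} (i) with $P=P_{\delta'}$ and $L=K'^2$. Replacing $f(X)$ by $f(\tau X)/\tau$ and $Y(X)$ by $Y(\tau X)/\tau$, we can express its bounds through
\[ \widehat{A}_j=A_j(\Delta)\tau^{j-1} \qquad \textrm{and} \qquad \widehat{w}_j=w_j\tau^{j-1} . \]
Here $\widehat{A}_j \le 1$ for all $j \ge 2$, and $\widehat{A}_j=o(1)$ for $2 \le j<r$ by the induction hypothesis. Proposition \ref{keyprop} gives $\widehat{w}_1=o(1)$, and then $w_j \le M[X^j]f(Y(X))$ shows successively that $\widehat{w}_j=o(1)$ for all $j<r$. Now
\[ \tau^{r-1}[X^r] \big( Mf(Y(X))-f(X) \big) \]
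is a polynomial in $\widehat{A}_2,\dots,\widehat{A}_r$ and $\widehat{w}_1,\dots,\widehat{w}_{r-1}$ whose coefficients depend only on $r$, and each of its monomials contains some $\widehat{w}_j$. So the second class also contributes $o(1)\Delta^2\tau^{1-r}$. This proves \eqref{smallcoefficients}.

Finally, apply Lemma \ref{cuttinglemma} with $\Delta=\delta$, $P=P_{\delta/2}$ and $L=4$. Since $\delta/2$ is $\ve$-regular, Proposition \ref{keyprop} gives $M=1+o(1)$. Let $x=\gamma\tau$ and $y=(1+\gamma)\tau/2$. By \eqref{smallcoefficients} and $A_r(\delta)\tau^{r-1} \le 1$,
\[ \frac{f(y)}{\tau}=\sum_{r \ge 2} A_r(\delta)\tau^{r-1} \left( \frac{1+\gamma}{2} \right)^r=o(1) . \]
For small enough $\ve$ we thus have $M(x+4f(y)) \le y$, and so $Y(x) \le y$. It follows that $A_r(\delta/2)x^r \le 4w_rx^r \le y-x \le x$ for all $r \ge 2$. Hence $\tau(\delta/2) \ge x$, as claimed.
\end{proof}

\subsection{Counting small divisors}

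So far we have used neither the continued fraction of $\alpha$, nor the fact that $\Phi$ diverges outside the unit disc. Both enter through the next lemma. The first step of its proof is the classical counting argument of Siegel \cite{SI} and Brjuno \cite{BR}.

\begin{lem}\label{upperlemma}
Let $k \ge 2$, and let $\delta \le 1/q_k$ be a scale with $A_1(\delta) \le 1/2$. Then $\tau(\delta) \le 32(s+4B_k)$.
\end{lem}

\begin{proof}
Write $\sig_j=\|q_j\alpha\|$. We recall that $\|n\alpha\| \ge \sig_{j-1}$ for $1 \le n<q_j$, and that $1/(2q_j)<\sig_{j-1}<(a_{j+1}+1)\sig_j$. Let $T$ be a rooted tree with $n$ vertices, let $x_{\ell}=|T_{\ell}|\alpha$, and let $N(t)$ be the number of edges with $\|x_{\ell}\|<t$. We claim that
\[ N(\sig_{j-1}/2) \le 2n/q_j \qquad \textrm{for all } j \ge 2. \]
Indeed, the sets $T_{\ell}$ which belong to these edges form a forest under inclusion. A set without children has at least $q_j$ elements. If $T_{\ell}$ has exactly one child $T_{\ell'}$, then $\|(|T_{\ell}|-|T_{\ell'}|)\alpha\|<\sig_{j-1}$, so $T_{\ell} \setminus T_{\ell'}$ has at least $q_j$ elements. These groups of vertices are disjoint, and hence there are at most $n/q_j$ sets of these two kinds. The sets with two or more children are at most as many as those without children, and the claim follows.

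We have $\delta/d(x) \le \sig_{k-1}/(2\|x\|)$, and consequently
\begin{equation}\label{divisorgain}
\sum_{\ell} \log \max \left\{ 1,\frac{\delta^2}{D(x_{\ell})} \right\} \le 2\int_0^{\sig_{k-1}/2} \frac{N(t)}{t} \, \mathrm{d}t \le \sum_{j \ge k} \frac{4n}{q_j} \log\frac{\sig_{j-1}}{\sig_j} \le 4nB_k .
\end{equation}

Suppose now that $x=\tau(\delta)/32>s+4B_k$. We apply Lemma \ref{cuttinglemma} with $\Delta=\delta$, $P=1/\max\{D,\delta^2\}$ and $L=1$. Cutting a tree with one mark at all marked edges with $d(x_{\ell})<\delta$, we see that $w_1 \le \sum_{j \ge 1} A_1(\delta)^j \le 1$. Thus $M \le 2$, and $Y(x)<\infty$. Take all shifts equal to $0$. There are $n^r$ ways to place the marks on a tree with $n$ vertices, so \eqref{treeexpansion} and \eqref{divisorgain} give
\[ r!\,\delta^2w_r \ge \sum_{\substack{n \ge 1 \\ d(n\alpha)<\delta}} n^rv_ne^{-4nB_k} . \]
Multiplying by $x^r/r!$ and summing over $r \ge 1$, we obtain
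\[ \sum_{\substack{n \ge 1 \\ d(n\alpha)<\delta}} c_n(e^{xn}-1)e^{-(s+4B_k)n}<\infty . \]
Hence $c_n$ decays exponentially along the set of those $n$ with $d(n\alpha)<\delta$. This set has bounded gaps, so by \eqref{nextcoefficient} the whole sequence $\varphi_n$ decays exponentially. This is impossible, since $\Phi$ has radius of convergence $1$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{growththeorem}]
Choose $\ve=\ve(\eta) \le 1/32$ so small that Proposition \ref{stepprop} (ii) holds with $\gamma=2^{-\eta/2}$, and that Proposition \ref{keyprop} gives $A_1(\delta) \le 1/2$ at every $\ve$-regular scale $\delta \le 2$. With $C$ as in Proposition \ref{stepprop} (i), put $c=\ve/(8C)$. Let $J=\lceil \log_2q_k \rceil$, and let $N$ be the number of scales which are not $\ve$-regular. By Lemma \ref{irregularlemma} we have $2^{2CN} \le \Psi(s)^{1/c}$, so it suffices to prove that
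\begin{equation}\label{finalclaim}
2^{2CN} \gg_{\alpha} \frac{1}{sq_k^{\eta}} .
\end{equation}
If $N>J$, then this follows from $s \ge B_k \ge (\log 2)/q_k$.

If $N \le J$, then there is an $\ve$-regular scale $\delta$ with $2^{-2J} \le \delta \le 2^{-J}$. We descend from the scale $4$ to $\delta$, stopping at every $\ve$-regular scale on the way. A step which skips $i \ge 1$ scales multiplies $\tau$ by at least $2^{-C(i+1)} \ge 2^{-2Ci}$, by Proposition \ref{stepprop} (i). If the first step skips no scale, then it multiplies $\tau$ by at least $2^{-C}$. Each of the at most $2J+1$ other steps joins two adjacent $\ve$-regular scales, and multiplies $\tau$ by at least $2^{-\eta/2}$. Using \eqref{taustart}, we conclude that
\[ \tau(\delta) \gg_{\alpha} q_k^{-\eta}2^{-2CN} . \]
On the other hand, $\tau(\delta) \le 160s$ by Lemma \ref{upperlemma}. This proves \eqref{finalclaim}.
\end{proof}

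\section{Proof of Theorem \ref{boundarytheorem}}\label{proof2}

For a positive integer $N$ let
\[ E(N)=\sum_{n \ge N} c_n, \qquad S(N)=\sum_{m=1}^N E(m)=\sum_{n \ge 1} c_n\min\{n,N\} . \]
Since $ne^{-n/N} \le \min\{n,N\}$, we have
\[ S(N) \ge \sum_{n \ge 1} nc_ne^{-n/N}=h(e^{-1/N})\Psi(1/N) \gg_{\alpha} \Psi(1/N) . \]
Let $c=c(1/4)$ be the constant of Theorem \ref{growththeorem}, and put $\beta=1-c/4$. By \eqref{diophantine}, for all large $k$ we can apply that theorem with $s=1/N$ and $N=\lfloor q_k^{1/2} \rfloor$. Therefore
\begin{equation}\label{Slarge}
S(N) \gg_{\alpha} N^{c/2} \qquad \textrm{for infinitely many } N.
\end{equation}
To connect this with the boundary, consider
\[ U(x)=\operatorname{Re} \left( h(1)-h(e(x)) \right)=\sum_{n \ge 1} c_n(1-\cos(2\pi nx)) . \]
This function is even and non-negative. For $n \ge N$ the mean of $1-\cos(2\pi nx)$ over $[0,1/N]$ exceeds $1/2$, and hence
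\begin{equation}\label{tailbound}
E(N) \le 2\max_{0 \le x \le 1/N} U(x) .
\end{equation}
The iterates of $F$ are diffeomorphisms, and $F^n(\Gamma(z))=\Gamma(\lambda^nz)$. It thus suffices to prove the statements on the points $\lambda^n$ for $n=0$.

\begin{proof}[Proof of Theorem \ref{boundarytheorem} (i)]
Suppose that \eqref{notholder} fails at $\zeta=1$. Then $U(x) \ll_{\alpha} |x|^{\beta}$. By \eqref{tailbound} we get $E(N) \ll_{\alpha} N^{-\beta}$, and so $S(N) \ll_{\alpha} N^{c/4}$, contrary to \eqref{Slarge}. Hence \eqref{notholder} holds on the dense set $\{\lambda^n : n \in \mathbb{Z}\}$. As $\Gamma$ is bounded, \eqref{notholder} is equivalent to the statement that for every integer $m$ there is an $x$ with $|\Gamma(\zeta e(x))-\Gamma(\zeta)|>m|x|^{\beta}$. For each $m$ this is an open condition on $\zeta$, so we obtain a $G_{\delta}$ set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundarytheorem} (ii)]
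Let $0<x \le 1/N$. From $|e(nx)-1| \ll \min\{1,n/N\}$ and $\varphi_n \le c_{n+1}/\rho$ we see that
\[ t_{\pm}(x):=|\Gamma(e(\pm x))-\Gamma(1)| \ll_{\alpha} S(N)/N . \]
Suppose that there is a tangent at $\Gamma(1)$. Then for some unit vector $(u_1,u_2) \in \mathbb{C}^2$,
\[ \Gamma(e(\pm x))-\Gamma(1)=\pm t_{\pm}(x) \left( (u_1,u_2)+o(1) \right) \qquad \textrm{as } x \to 0^+ . \]
For both signs, the real part of the first coordinate on the left is $-U(x)$. Choosing the sign for which $\pm\operatorname{Re}u_1 \ge 0$, we obtain $0 \le U(x) \le o(t_{\pm}(x))$. Now \eqref{tailbound} gives $NE(N)=o(S(N))$, and therefore
\[ S(2N) \le S(N)+NE(N)=(1+o(1))S(N) \qquad \textrm{as } N \to \infty . \]
Since $S$ is increasing, this implies $S(N)=N^{o(1)}$, which again contradicts \eqref{Slarge}.
\end{proof}

\section{Proof of Theorem \ref{smooththeorem}}\label{proof3}

The idea is that a large coefficient $c_n$ could be repeated many times along a path which ends at a very small divisor. This would contradict the boundedness of $\varphi_n$.

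\begin{proof}[Proof of Theorem \ref{smooththeorem}]
In this proof we take $s=0$, so that $\psi_n=n\varphi_n$ for $n \ge 1$. By \eqref{psirecursion} we have $\psi_{m+n} \ge c_n\psi_m/4$ for all $m \ge 0$ and $n \ge 1$.

Let $n$ be large, choose $k$ with $q_{k-1}<n^2 \le q_k$, and let $t=\lfloor (q_k-1)/n \rfloor \ge 1$. We can reach $q_k-1$ by $t$ steps of size $n$ and fewer than $n$ steps of size $1$. As $c_1=\rho<4$, this gives $\psi_{q_k-1} \ge (c_n/4)^t(\rho/4)^n$. On the other hand, \eqref{psirecursion} and Lemma \ref{basiclemma} show that
\[ \rho\psi_{q_k-1} \le D(q_k\alpha)q_k\varphi_{q_k} \ll_{\alpha} q_k/q_{k+1}^2 . \]
By assumption $\log q_{k+1} \ge q_k/\sqrt{n}$, whereas $n+\log q_k \ll \sqrt{q_k} \le q_k/n$. Hence for all large $n$,
\[ t\log(c_n/4) \le -2\log q_{k+1}+O_{\alpha}(n+\log q_k) \le -q_k/\sqrt{n} . \]
Since $t \le q_k/n$, it follows that $c_n \le 4e^{-\sqrt{n}}$. By \eqref{nextcoefficient} we get $\varphi_n \ll_{\alpha} e^{-\sqrt{n}}$, so $\Phi$ and $\Gamma$ are $C^{\infty}$ on the closed disc.

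To construct such numbers, prescribe any finite number of partial quotients, and for all later $k$ let $a_{k+1}$ be either $\lceil \exp(q_kq_{k-1}^{-1/4}) \rceil$ or the next integer. Then
\[ q_{k-1}^{-1/4} \le \frac{\log q_{k+1}}{q_k} \le q_{k-1}^{-1/4}+\frac{\log(4q_k)}{q_k} . \]
The right hand side is summable, so $\alpha$ is a Brjuno number which satisfies the assumption. These numbers form an uncountable dense set.
\end{proof}

\end{document}
```

To compile the paper, add `\newcommand{\sig}{\sigma}` to the preamble.
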